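# A short proof of the symmetry gap for almost quaternionic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov, Winther and Zalabová proved that a non-flat almost quaternionic structure in dimension $4n>4$ has at most $4n^2-4n+9$ independent infinitesimal symmetries, and that this bound is attained both with zero torsion and with zero Weyl curvature. We give a short proof. Beyond the classical structure theory, the upper bound uses only calculus and linear algebra. The two extremal structures are given by one-line polynomial coframes on $\mathbb H^n$, and all their symmetries are found by hand.

## 1. Introduction

An *almost quaternionic structure* on a manifold $M$ is a subbundle $Q\subset\operatorname{End}(TM)$ locally spanned by almost complex structures $I,J,K$ with $IJ=K$. A *symmetry* is a vector field whose local flow preserves $Q$. Throughout, $M$ is smooth and connected, and $\dim M=4n$ with $n\ge2$.

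The harmonic curvature of $Q$ has two components, the torsion $\kappa_1$ and the quaternionic Weyl curvature $\kappa_2$. Both vanish identically exactly when $(M,Q)$ is locally isomorphic to $\mathbb HP^n$.

**Theorem** (Kruglikov–Winther–Zalabová [KWZ]). *If $(\kappa_1,\kappa_2)\not\equiv0$, then the Lie algebra $\mathfrak s$ of symmetries satisfies*
$$\dim\mathfrak s\le 4n^2-4n+9 .$$
*For every $n\ge2$, equality is attained by a structure with $\kappa_1\not\equiv0$, $\kappa_2\equiv0$, and by a structure with $\kappa_1\equiv0$, $\kappa_2\not\equiv0$.*

### Previous work

The proof in [KWZ] has three stages.

1. The universal bound and the prolongation-rigidity results of Kruglikov and The [KT1] reduce the upper bound to a problem about annihilators in two real representations.
2. The largest annihilators are found by proving that minimal projective orbits are closed, and then analysing a graded annihilator in each representation.
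3. The bound is realized by deforming two graded Lie algebras and applying an extension functor to obtain Cartan geometries. Coordinate forms are also given. In the torsion-free case these are $8\times8$ matrices of rational functions.

Winther [W] streamlined stage 2 and extended it to all real semisimple groups, again through closed orbits. Borówka and Winther [BW] obtained the torsion-free model from a c-projective model by a twistor construction. For the analogous Grassmannian geometry, where the bound is $4n^2+5$ [KT1], a polynomial form of the model appears in Moy [M, Example 7.1]. I know of no other proof of the whole theorem.

### What is new

The theorem is that of [KWZ]. The contribution here is a simpler proof of each stage.

1. The reduction is proved directly, by differentiating a family of symmetries once and inspecting an operator with eigenvalues $1$ and $2$ (§3).
2. One argument bounds the annihilators in both representations, for all $n\ge2$ (§4). Semicontinuity of rank replaces the theory of closed orbits. The fact that a stabilizer preserves the image and kernel of a tensor replaces the analysis of graded annihilators.
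3. Both models have the form $\theta=dx+e_1\alpha$, with $\alpha$ an explicit 1-form in one quaternionic variable (§5). No deformed bracket, Jacobi identity, extension functor or computer calculation is needed.

No result of the papers just mentioned is used. Borrowed ideas are credited where they occur.

## 2. Notation and classical facts

Let $V=\mathbb H^n$ be the right $\mathbb H$-vector space of columns, with basis $e_1,\dots,e_n$. Let $Q_0\subset\operatorname{End}_{\mathbb R}V$ consist of the right multiplications by imaginary quaternions. Its normalizer is the group $G=GL(n,\mathbb H)Sp(1)$ of maps $x\mapsto Axb^{-1}$. The Lie algebra of $G$ is
$$\mathfrak g=\mathfrak{gl}(n,\mathbb H)\oplus\mathfrak{sp}(1),\qquad (A,b)x=Ax-xb,\qquad \mathfrak{sp}(1)=\operatorname{Im}\mathbb H .$$
An almost quaternionic structure is the same as a $G$-structure. For a tensor $\psi$ on $V$, put $\operatorname{ann}\psi=\{X\in\mathfrak g: X\cdot\psi=0\}$.

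Let $E=\mathbb C^{2n}$ and $H=\mathbb C^2$ be the standard representations of $GL(n,\mathbb H)$ and $Sp(1)$, so that $V^{\mathbb C}=E\otimes H$. We use three classical facts, which are also the starting point of [KWZ]. See [S], [AM] and [ČS, §4.1.8].

**(F1) Prolongation.** Every symmetric bilinear map $S:V\times V\to V$ with $S(v,\cdot)\in\mathfrak g$ for all $v$ has the form
$$S(v,x)=v\,p(x)+x\,p(v)$$
for some $\mathbb H$-linear $p:V\to\mathbb H$. The second prolongation of $\mathfrak g$ is zero, so a symmetry is determined by its 2-jet at any one point. In particular $\dim\mathfrak s<\infty$.

**(F2) The invariants.** For $r=1,2$, the component $\kappa_r$ is a tensor field preserved by all symmetries. In a $G$-frame it takes values in an irreducible real $G$-module $W_r\subset\operatorname{Hom}_{\mathbb R}(V^{\otimes(r+1)},V)$, where
$$W_1^{\mathbb C}\cong(E\otimes\Lambda^2E^*)_0\otimes S^3H,\qquad W_2^{\mathbb C}\cong(E\otimes S^3E^*)_0 .$$
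The subscript $0$ denotes the trace-free part.

**(F3) Their meaning.** We have $\kappa_1\equiv0$ if and only if some torsion-free connection preserves $Q$. In that case $\kappa_2$ is the Weyl part of the curvature $R$ of any such connection. In particular, $\kappa_2=R$ if the Ricci tensor vanishes.

We also use the following observation twice.

**Lemma 1.** *Let $\Delta\in\mathfrak g$ be diagonalizable on $V$ with eigenvalues $1$ and $2$, and let $\Delta\cdot\psi=0$. If $\psi\in W_2$, then $\psi=0$. If $\psi\in W_1$, then all values of $\psi$ lie in the $2$-eigenspace of $\Delta$.*

*Proof.* If $\Delta v_i=\lambda_iv_i$, then $\Delta\,\psi(v_1,v_2,\dots)=(\sum\lambda_i)\,\psi(v_1,v_2,\dots)$. The sum is at least $3$ when there are three arguments, and at least $2$ when there are two. ∎

## 3. Reduction to linear algebra

The use of a generic point below comes from [KT1]. The use of a semisimple element of the form $S(v,\cdot)$ is familiar from the study of higher-order fixed points [ČM]. Stronger results on 1-jet determination are in [KT2].

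**Proposition 2.** *If $\kappa_r\not\equiv0$, then $\dim\mathfrak s\le4n+\dim\operatorname{ann}\psi$ for some nonzero $\psi\in W_r$.*

*Proof.* For $y\in M$, consider the linear map sending $\xi\in\mathfrak s$ to its 1-jet at $y$. Among the points of the open set $\{\kappa_r\neq0\}$, choose one where this map has the largest rank. Take $V$-valued coordinates centred there, with $Q=Q_0$ at the origin, and put $\psi=\kappa_r(0)$. We regard vector fields as $V$-valued functions and denote their derivatives by primes. By (F2),
$$\eta\in\mathfrak s,\quad \eta(0)=0\quad\Longrightarrow\quad\eta'(0)\in\operatorname{ann}\psi. \tag{1}$$
It therefore suffices to show that a symmetry $\xi$ with $\xi(0)=0$ and $\xi'(0)=0$ is zero.

The 1-jet maps have constant rank near $0$, so their kernels form a smooth vector bundle. Hence there is a smooth family $\xi_y\in\mathfrak s$ with
$$\xi_0=\xi,\qquad \xi_y(y)=0,\qquad \xi_y'(y)=0 .$$
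Fix $v\in V$, set $y=tv$, and differentiate the last two equations at $t=0$. For $\eta=\frac{d}{dt}\big|_{t=0}\xi_{tv}\in\mathfrak s$ and $S=\xi''(0)$, we get
$$\eta(0)=-\xi'(0)v=0,\qquad \eta'(0)=-S(v,\cdot).$$
By (1), $S(v,\cdot)\in\operatorname{ann}\psi$ for every $v$. By (F1), $S(v,x)=v\,p(x)+x\,p(v)$ for some $p$.

Suppose that $p\ne0$. Whenever $p(v)=1$, the operator $S(v,\cdot)$ equals $2$ on $v\mathbb H$ and $1$ on $\ker p$. If $r=2$, Lemma 1 gives $\psi=0$. If $r=1$, it shows that $\psi$ takes values in $v\mathbb H$ for every $v$ with $p(v)=1$. Since $n\ge2$, there are two distinct such lines, so again $\psi=0$.

This contradiction shows that $p=0$. Thus the 2-jet of $\xi$ at $0$ vanishes, and $\xi=0$ by (F1). ∎

## 4. The annihilator bound

The one-parameter group $g_t$ below, and the idea of passing to its top weight space, come from [KWZ] and [W]. We do not need the limit to lie in the original orbit.

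**Proposition 3.** *If $r\in\{1,2\}$ and $0\ne\psi\in W_r$, then $\dim\operatorname{ann}\psi\le4(n-1)^2+5$.*

*Proof.* **Step 1: pass to a corner of the tensor.** Let $g_t=\operatorname{diag}(t,1,\dots,1,t^{-1})\in G$, and let $P_i$ be the coordinate projection of $V$ onto $e_i\mathbb H$. As $t\to\infty$, we have $t^{-1}g_t\to P_1$ and $t^{-1}g_t^{-1}\to P_n$. Therefore
$$t^{-(r+2)}\,g_t\cdot\psi\ \longrightarrow\ \psi^\circ:=P_1\,\psi(P_n\,\cdot\,,\dots,P_n\,\cdot\,). \tag{2}$$
The map $\psi\mapsto\psi^\circ$ projects $W_r$ onto the subspace on which $g_t$ acts by $t^{r+2}$.

Write $E=E_1\oplus\dots\oplus E_n$, with $E_i\cong\mathbb C^2$ corresponding to $e_i\mathbb H$. By (F2), the complexification of that subspace is
$$E_1\otimes U,\qquad\text{where}\quad U=\Lambda^2E_n^*\otimes S^3H\ \ (r=1),\qquad U=S^3E_n^*\ \ (r=2). \tag{3}$$
These tensors are automatically trace-free, because $n\neq1$. In both cases $\dim_{\mathbb C}U=4$.

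In particular the projection is nonzero. By irreducibility the orbit $G\cdot\psi$ spans $W_r$. So, after moving $\psi$ within its orbit, we may assume that $\varphi:=\psi^\circ\ne0$.

The annihilators of the tensors on the left of (2) are conjugate to $\operatorname{ann}\psi$. The dimension of the kernel of a linear map cannot drop in a limit. Hence
$$\dim\operatorname{ann}\psi\le\dim\operatorname{ann}\varphi .$$

**Step 2: the corner determines a flag.** By (2), $e_1\mathbb H$ is the smallest quaternionic subspace containing the values of $\varphi$. Likewise, $\{x_n=0\}$ is the largest quaternionic subspace $L$ with $\varphi(L,V,\dots,V)=0$. Since $G$ permutes the quaternionic subspaces, the stabilizer of $\varphi$ preserves both.

Thus, for $(A,b)\in\operatorname{ann}\varphi$, the first column of $A$ is $(a,0,\dots,0)^T$ and its last row is $(0,\dots,0,c)$, for some $a,c\in\mathbb H$. We obtain a Lie algebra homomorphism
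$$\pi:\operatorname{ann}\varphi\to\mathbb H\oplus\operatorname{Im}\mathbb H=\mathbb R\oplus\mathfrak{sp}(1)\oplus\mathfrak{sp}(1),\qquad(A,b)\mapsto(c,b).$$

**Step 3: the kernel of $\pi$ has dimension at most $4(n-1)^2$.** If $c=b=0$, then $(A,0)$ acts on $\varphi$ by multiplying its values on the left by $a$. Since $\mathbb H$ is a division algebra and $\varphi\neq0$, this forces $a=0$. So the first column and last row of $A$ vanish.

**Step 4: the image of $\pi$ has dimension at most $5$.** The algebra $\mathbb R\oplus\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$ acts on $U$ by a representation $\rho$. By (3), one $\mathfrak{sp}(1)$ summand, call it $\mathfrak k$, acts irreducibly, as on $S^3\mathbb C^2$. The other acts trivially, and $\mathbb R$ acts by scalars.

View $\varphi\in E_1\otimes U$ as a linear map $E_1^*\to U$. Its image $U'$ has dimension $1$ or $2$, so it is a nonzero proper subspace of $U$. For $(A,b)\in\operatorname{ann}\varphi$, we have
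$$\bigl(a\otimes1+1\otimes\rho(c,b)\bigr)\varphi=0 .$$
Hence $\rho(c,b)$ preserves $U'$, and so does the $\mathfrak k$-component of $(c,b)$.

By irreducibility, these $\mathfrak k$-components form a proper subalgebra of $\mathfrak k\cong(\mathbb R^3,\times)$. Such a subalgebra has dimension at most $1$. The image of $\pi$ therefore has dimension at most $1+3+1=5$. ∎

Propositions 2 and 3 give the upper bound of the theorem:
$$\dim\mathfrak s\le4n+4(n-1)^2+5=4n^2-4n+9 .$$

## 5. The two models

Let $M=\mathbb H^n$, with coordinates $x=(x_1,\dots,x_n)^T$. Write $q=x_n=z+wj$ with $z,w\in\mathbb C$, and recall that $j\lambda=\bar\lambda j$ for $\lambda\in\mathbb C$. Define
$$\boxed{\ \alpha_1=\bar z\,dw-w\,d\bar z,\qquad\alpha_2=(z\,dw-w\,dz)\,q.\ }$$
For $\alpha=\alpha_r$, the $V$-valued 1-form
$$\theta=dx+e_1\alpha=(dx_1+\alpha,\ dx_2,\ \dots,\ dx_n)^T$$
is a coframe, since $\alpha$ involves only $x_n$ and $n\geq2$. It defines an almost quaternionic structure $Q_r=\theta^{-1}Q_0\,\theta$. A vector field $\xi$ is a symmetry if $\mathcal L_\xi\theta=\gamma\theta$ for some function $\gamma:M\to\mathfrak g$.

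Put $\sigma=z\,dw-w\,dz$. Then $d\sigma=2\,dz\wedge dw$ and $\sigma\wedge dq=-(dz\wedge dw)\,q$. Consequently
$$d\alpha_1=2\,d\bar z\wedge dw,\qquad d\alpha_2=3\,(dz\wedge dw)\,q=-3\,\sigma\wedge dq. \tag{4}$$
Let $N$ be the matrix with entry $1$ in position $(1,n)$ and zeros elsewhere.

**Proposition 4.** *Each of $Q_1$ and $Q_2$ has $4n^2-4n+9$ linearly independent symmetries, and these span every tangent space.*

*Proof.* We give three families.

**(a) Affine fields that fix $q$.** Let $\xi=Ax+v$, where the first column and last row of $A$ vanish and $v_n=0$. Then $\mathcal L_\xi\alpha=0$, so $\mathcal L_\xi\theta=A\,dx=A\theta$. This gives $4(n-1)^2+4(n-1)$ symmetries.

**(b) Translations of $q$.** For $u\in\mathbb H$, let $\partial_u$ be the constant field $e_nu$. We claim that
$$\mathcal L_{\partial_u}\alpha=df+h\,dq$$
for some $\mathbb H$-valued functions $f,h$ of $q$.

For $\alpha_1$, the left side has constant coefficients, so it is exact. For $\alpha_2$, write $\iota_{\partial_u}(dz\wedge dw)=d\ell$ with $\ell$ a linear function of $z,w$. Cartan's formula and (4) give
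$$\mathcal L_{\partial_u}\alpha_2=d(\iota_{\partial_u}\alpha_2)+3\,d\ell\;q=d(\iota_{\partial_u}\alpha_2+3\ell q)-3\ell\,dq,$$
which proves the claim.

Now $\xi=e_nu-e_1f$ satisfies $\mathcal L_\xi\theta=e_1h\,dq=(hN)\theta$. Letting $u$ run through a real basis of $\mathbb H$ gives $4$ symmetries.

**(c) Rotations and dilations of $q$.** Consider the element of $G$ given by
$$g(x)=\operatorname{diag}(a,1,\dots,1,c)\,x\,b^{-1}.$$
We have $g^*\theta=g\theta$ provided that the substitution $q\mapsto cqb^{-1}$ takes $\alpha$ to $a\alpha b^{-1}$.

Write $[\lambda+\mu j]=\mu$ for $\lambda,\mu\in\mathbb C$. Then $[s\,y\,\bar s]=s^2[y]$ for $s\in\mathbb C$ and $y\in\mathbb H$. Since $\bar q=\bar z-wj$,
$$\alpha_1=[\bar q\,dq],\qquad\alpha_2=[dq\,\bar q]\,q .$$
The substitution therefore acts as follows:
$$
\begin{aligned}
\alpha_1&\mapsto|c|^2b^2\alpha_1=(|c|^2b^3)\,\alpha_1\,b^{-1}&&\text{for }c\in\mathbb H^\times,\ b\in U(1)\subset\mathbb C,\\
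\alpha_2&\mapsto c^3\,\alpha_2\,b^{-1}&&\text{for }c\in\mathbb C^\times,\ b\in Sp(1).
\end{aligned}
$$
Taking $a=|c|^2b^3$ in the first case and $a=c^3$ in the second, we get a 5-dimensional group of automorphisms. This gives $5$ symmetries.

The last components of the fields in (a), (b) and (c) are respectively zero, the constant $u$, and the linear function $\dot c\,q-q\,\dot b$. The latter determines $(\dot c,\dot b)\in\mathbb H\oplus\operatorname{Im}\mathbb H$. So the three families are independent, and the total is
$$4(n-1)^2+4(n-1)+4+5=4n^2-4n+9 .$$
The constant fields in (a), together with the fields in (b), span every tangent space. ∎

**Proposition 5.** *The structure $Q_1$ has $\kappa_1\not\equiv0$ and $\kappa_2\equiv0$. The structure $Q_2$ has $\kappa_1\equiv0$ and $\kappa_2\not\equiv0$.*

*Proof.* In the coframe $\theta$, a connection preserving $Q_r$ is a $\mathfrak g$-valued 1-form $\omega=(A,b)$. It is torsion-free if and only if
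$$d\theta+A\wedge\theta+\theta\wedge b=0. \tag{5}$$

*The structure $Q_1$.* Let $\Delta=\operatorname{diag}(2,1,\dots,1)$. Since $\alpha_1$ is homogeneous of degree $2$ under real dilations of $q$, the field $\xi=\Delta x$ satisfies $\mathcal L_\xi\theta=\Delta\theta$. It is therefore a symmetry, and $\Delta\cdot\kappa_2(0)=0$. Lemma 1 gives $\kappa_2(0)=0$. The symmetries span every tangent space, so their flows act transitively, and $\kappa_2\equiv0$.

Suppose that (5) had a solution. At the origin $\theta=dx$. Restrict the first component of (5) to the subspace $e_n\mathbb H\subset T_0M$. By (4), this gives
$$2\,d\bar z\wedge dw+A_{1n}\wedge dq=0 .$$
Write $A_{1n}=\beta+\delta j$ with complex 1-forms $\beta,\delta$. The component of this equation in the first summand of $\mathbb H=\mathbb C\oplus\mathbb Cj$ is
$$2\,d\bar z\wedge dw+\beta\wedge dz-\delta\wedge d\bar w=0 .$$
Wedging with $dz\wedge d\bar w$ gives $d\bar z\wedge dw\wedge dz\wedge d\bar w=0$, which is false. By (F3), $\kappa_1\not\equiv0$.

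*The structure $Q_2$.* By (4), $\omega=(3\sigma N,0)$ solves (5). Hence $\kappa_1\equiv0$. Since $N^2=0$, the curvature form is $d\omega=6\,(dz\wedge dw)N$. That is,
$$R(X,Y)Z=6\,e_1\,(dz\wedge dw)(X,Y)\;dq(Z).$$
The map $X\mapsto R(X,Y)Z$ takes values in $e_1\mathbb H$ and vanishes on $e_1\mathbb H$, so its trace is zero. Thus the Ricci tensor vanishes, and (F3) gives $\kappa_2=R\ne0$. ∎

By Proposition 5, both models are non-flat and have the required curvature types. By Proposition 4, both attain the upper bound of §4. This proves the theorem. ∎
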